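\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amsmath,times,fullpage}
\usepackage{algorithm,algorithmic}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{question}{Question}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\MC}[1]{\textsc{Dir-Multicut}$(#1)$}
\newcommand{\Rel}[1]{\textsc{Multicut-Rel}$(#1)$}
\newcommand{\Tri}{\textsc{Triangle-Cut}}

\begin{document}
\title{The Flow-Cut Gap Determines the Approximability of\\ Directed Multicut up to a Constant, but Not Exactly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study multicut in \emph{directed} graphs with a fixed demand graph $H$. The input is an edge-weighted directed graph that contains the $k$ nodes of $H$ as terminals. The goal is to delete a min-weight set of edges so that $s$ cannot reach $t$ for any edge $(s,t)$ of $H$. Let $\alpha_H$ be the worst-case flow-cut gap of these instances. Chekuri and Madan conjectured that, for every $H$, no polynomial-time algorithm has a ratio better than $\alpha_H$. Under the Unique Games Conjecture (UGC) they proved this for bipartite $H$, and they proved hardness $\alpha_H/(2\lceil\log k\rceil)-\eps$ for general $H$.

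We show that the conjecture is true up to an absolute constant and false as stated. First, every $H$ has a bipartite subgraph whose flow-cut gap is at least $\alpha_H/8$. This gives hardness $\alpha_H/8-\eps$ under the UGC, for any number of terminals. Second, when $H$ is a directed triangle, the flow-cut gap is at least $7/3$ and yet there is a deterministic $2.3103$-approximation. Both results come from short rounding algorithms in which several balls are cut with one shared random threshold.
\end{abstract}

\section{Introduction}

In the multicut problem we are given a supply graph and a list of ordered pairs of terminals, and we wish to disconnect every pair at minimum cost. The pairs form a \emph{demand graph} $H=(T,D)$. This is a directed graph without loops whose nodes are the terminals and whose edges are the demands. We assume that $D\neq\emptyset$ and write $k=|T|$. We consider the following two problems.

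\medskip\noindent
{\sc Directed Multicut with demand graph $H$} (\MC{H}): We are given a directed graph $G=(V,E)$ with $T\subseteq V$ and edge weights $w_e\ge0$. A \emph{multicut} is a set $C\subseteq E$ such that $G-C$ has no path from $s$ to $t$ for any $(s,t)\in D$. We seek a multicut of minimum weight.

\medskip\noindent
{\sc Multicut for the directed triangle} (\Tri): This is the special case with $T=\{s_1,s_2,s_3\}$ and $D=\{(s_1,s_2),(s_2,s_3),(s_3,s_1)\}$.

\begin{remark}
A terminal can be the source of one demand and the sink of another. We call $H$ \emph{bipartite} if this never happens, that is, if all demands go from some set $S\subseteq T$ to $T\setminus S$.
\end{remark}

The standard relaxation for these problems is the distance LP of Section~\ref{sec:general}, whose dual is maximum multicommodity flow. The supremum of its integrality gap over all instances of \MC{H} is the \emph{flow-cut gap} $\alpha_H$.

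In undirected graphs the flow-cut gap is a poor guide to approximability. It can be $\Omega(\log k)$ \cite{GVY96}, but for fixed $k$ one can guess which terminals stay together and then approximate a multiway cut within a constant. Chekuri and Madan conjectured that nothing of this kind happens in directed graphs.

\begin{conjecture}[\cite{CM17}]
Let $H$ be any fixed demand graph and let $\eps>0$. Unless $P=NP$, \MC{H} has no polynomial-time $(\alpha_H-\eps)$-approximation.
\end{conjecture}

They proved the conclusion for bipartite $H$ under the UGC \cite{Khot02}. For general $H$ they obtained hardness $\alpha_H/(2\lceil\log k\rceil)-\eps$. These results leave two questions open. Can an algorithm beat the flow-cut gap for some directed demand graph? If so, can the advantage grow with $k$, as it does in undirected graphs? We show that the answers are yes and no, respectively.

For $S\subseteq T$, let $H_S$ be the bipartite demand graph that keeps only the demands from $S$ to $T\setminus S$. Let $\gamma_H$ be the maximum of $\alpha_{H_S}$ over all $S$ for which $H_S$ has a demand.

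\begin{theorem}\label{thm:constant}
Every demand graph $H$ satisfies $\gamma_H\le\alpha_H\le 8\gamma_H$. Assuming the UGC, for every fixed $H$ and $\eps>0$, \MC{H} has no polynomial-time $(\alpha_H/8-\eps)$-approximation.
\end{theorem}

Let $\omega=0.56714\ldots$ be the solution of $\omega=e^{-\omega}$, and let
\[
\rho=\frac{1}{1-\omega}=2.31023\ldots
\]
Since $e^{4/7}>7/4$ we have $\omega<4/7$, and therefore $\rho<7/3$.

\begin{theorem}\label{thm:triangle}
\Tri{} has a deterministic polynomial-time $\rho$-approximation, while its flow-cut gap is at least $7/3$. Hence the conjecture is false unless $P=NP$.
\end{theorem}

Our starting point is the $2$-approximation for directed multiway cut of Chekuri and Madan \cite{CM16}. That algorithm cuts $k$ balls at one random radius. The tail of any edge has only two distinct distances from the $k$ centers, so only two short ranges of radii can cut the edge. For a general demand graph there may be about $k$ such ranges. Both of our algorithms keep the shared threshold, and they arrange that most of the ranges can be ignored.
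\begin{itemize}
\item For Theorem~\ref{thm:constant} we color the terminals at random with two colors. We cut the bichromatic demands by solving two bipartite instances with enlarged sources. After this, the expected number of ranges that still matter at a node is at most twice the size of an induced matching in $H$. Such a matching is itself a lower bound on $\gamma_H$.
\item For Theorem~\ref{thm:triangle} we guess which terminals can still reach one another in an optimum solution. We then cut three sets. Two of them are balls with a shared threshold, and the boundary of the third matters only inside one of these balls and outside the other.
\end{itemize}

A simple covering argument cannot give Theorem~\ref{thm:constant}, because covering the complete demand graph takes at least $\log k$ bipartite subgraphs. Our algorithm uses only two of them.

Section~\ref{sec:general} proves Theorem~\ref{thm:constant} and Section~\ref{sec:triangle} proves Theorem~\ref{thm:triangle}. The two proofs are independent. The first uses two published results, which are stated in Section~\ref{sec:hardness}. The second is self-contained.

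\subsection{Other related work}

Naor and Zosin \cite{NZ01} gave the first $2$-approximation for directed multiway cut, which is the case of complete $H$. For $m$ disjoint demands the flow-cut gap is $m$ \cite{SSZ04}. Matching hardness under the UGC was shown by Lee \cite{Lee17} and by Chekuri and Madan \cite{CM17}, and both papers also give hardness $2-\eps$ for separating two terminals in both directions. The bipartite hardness theorem of \cite{CM17} builds on the conversion of LP gaps into hardness developed in \cite{MNRS08,EVW13}. A proof of the UGC has recently been announced \cite{OpenAI26}; we do not use it. For unrestricted demand graphs on $n$ nodes, the flow-cut gap is $\tilde\Omega(n^{1/7})$ \cite{CK09} and at most $n^{1/3+o(1)}$ \cite{BS26}.

The shared threshold was extended in \cite{CM17} to bound $\alpha_H$ by the size of the largest induced \emph{matching-extension} in $H$. That size can be linear in $k$ even when $H$ has no induced matching of size two. Our analysis replaces it by the size of an induced matching, at the price of two bipartite instances. The counting step is a backwards analysis in the style of Clarkson and Shor \cite{CS89}, and it is closest to the sampling lemma of G\"artner and Welzl \cite{GW01}.

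B\'erczi, Chandrasekaran, Kir\'aly and Madan \cite{BCKM20} gave a tight $\sqrt2$-approximation for the transitive triangle (linear $3$-cut), using balls with non-uniform random radii. We use non-uniform radii as well. For \Tri{} the best ratio we know of in the literature is $3$, from three minimum cuts. Our guessing step, combined with \cite{BCKM20} and one minimum cut, would give $1+\sqrt2$. This exceeds $7/3$, so it would not suffice for Theorem~\ref{thm:triangle}. Our gap instance is assembled from rectangular versions of the grid of Saks, Samorodnitsky and Zosin \cite{SSZ04}.

\section{LP relaxation and rounding for \MC{H}}\label{sec:general}

The relaxation assigns a length $x_e$ to each edge and requires every demand pair to be at distance at least $1$.

\begin{center}
\fbox{\begin{minipage}{0.75\linewidth}
\centering \Rel{H}
\begin{align*}
\min\quad & \sum_{e\in E} w_ex_e\\
& \sum_{e\in P}x_e\ge1 && \text{for each $(s,t)\in D$ and each $s$-$t$ path $P$}\\
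& x_e\ge0 && \text{for each } e\in E
\end{align*}
\end{minipage}}
\end{center}

Given a feasible solution $\bx$, we write $d(u,v)$ for the distance from $u$ to $v$ under the lengths $\bx$, and $w\cdot\bx$ for the cost of $\bx$. For $A\subseteq V$, the set of edges leaving $A$ is $\delta^+(A)$. Some of our constructions add \emph{heavy} edges. A heavy edge has length $0$, and its weight is larger than the cost of every solution under discussion.

An \emph{induced matching} of size $m$ in $H$ is a list of demands $(s_1,t_1),\ldots,(s_m,t_m)$ on $2m$ distinct terminals such that $(s_i,t_j)\notin D$ for all $i\ne j$. No condition is placed on other pairs. Let $\nu_H\ge 1$ be the largest size of an induced matching. We drop the subscript from $\gamma_H$ and $\nu_H$ when $H$ is clear.

\begin{theorem}\label{thm:rounding}
For every feasible solution $\bx$ to \Rel{H} there is a multicut of weight at most $2(\sqrt{\gamma}+\sqrt{\nu})^2\,w\cdot\bx$.
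\end{theorem}

Fix a radius $r\in(0,1)$, to be chosen later. For a node $u$, let
\[
N(u)=\{s\in T: d(s,u)\le r\}
\]
be the set of terminals that are \emph{near} $u$. We first observe that a bipartite set of demands can be cut in a stronger sense than required, at a small extra cost.

\begin{lemma}\label{lem:bipartite}
For each $S\subseteq T$ there is a set $C_S\subseteq E$ of weight at most $\frac{\gamma}{1-r}\,w\cdot\bx$ with the following property. If $(s,t)\in D$, $s\in S$, $t\notin S$ and $s\in N(u)$, then $G-C_S$ has no path from $u$ to $t$.
\end{lemma}
\begin{proof}
If $H_S$ has no demand, take $C_S=\emptyset$. Otherwise, for each $s\in S$, add a new node $s'$ and a heavy edge $(s',u)$ for every $u$ with $s\in N(u)$. Regard the result as an instance of \MC{H_S} in which $s'$ plays the role of $s$.

Consider a demand $(s,t)$ of $H_S$. A path from $s'$ to $t$ consists of a heavy edge $(s',u)$ followed by a path of $G$. Its length is at least $d(u,t)\ge 1-r$, because $d(s,u)\le r$ and $d(s,t)\ge1$. Hence $\bx/(1-r)$ is feasible for the new instance. By the definition of $\gamma$, that instance has a multicut $C_S$ of the stated weight. This multicut contains no heavy edge, so it has the stated property.
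\end{proof}

Now suppose that every terminal is colored red or blue. A terminal $s\in N(u)$ is \emph{exposed at $u$} if there is a terminal $t$ such that
\begin{enumerate}
\item[(i)] $(s,t)\in D$, and $t$ has the same color as $s$; and
\item[(ii)] no terminal of $N(u)$ that has the other color has a demand to $t$.
\end{enumerate}
The algorithm grows a ball of the same radius around every terminal. It cuts an edge leaving the ball around $s$ only when $s$ is exposed at the tail of that edge.

\begin{algorithm}[htb]
\caption{Rounding for \MC{H}}\label{alg:general}
\begin{algorithmic}[1]
\STATE Input: a feasible solution $\bx$ to \Rel{H} and a radius $r\in(0,1)$
\STATE Color each terminal red or blue, uniformly and independently; let $R$ and $B$ be the color classes
\STATE Obtain $C_R$ and $C_B$ from Lemma~\ref{lem:bipartite}
\STATE Choose $\theta$ uniformly from $(0,r)$, independently of the coloring
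\STATE $C_0=\{e=(u,v)\in E:\ d(s,u)\le\theta<d(s,u)+x_e \text{ for some $s$ exposed at $u$}\}$
\STATE Output $C=C_R\cup C_B\cup C_0$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:feasible}
For every coloring and every $\theta\in(0,r)$, the output $C$ is a multicut.
\end{lemma}
\begin{proof}
Suppose that $(s,t)\in D$ and that $P$ is a path from $s$ to $t$ in $G-C$. By symmetry we may assume that $t$ is red. If $s$ is blue, then $P$ contradicts the property of $C_B$ with $u=s$. So $s$ is red.

We have $d(s,s)=0\le\theta<1\le d(s,t)$. Hence $P$ has an edge $e=(u,v)$ with
\[
d(s,u)\le\theta<d(s,v)\le d(s,u)+x_e.
\]
In particular $s\in N(u)$. The rest of $P$ leads from $u$ to $t$ and avoids $C_B$. By Lemma~\ref{lem:bipartite}, no blue terminal of $N(u)$ has a demand to $t$. Thus $s$ is exposed at $u$ and $e\in C_0$, a contradiction.
\end{proof}

The next lemma is the heart of the analysis. It plays the role that the two nearest terminals play for multiway cut in \cite{CM16}.

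\begin{lemma}\label{lem:exposed}
For every node $u$, the expected number of terminals exposed at $u$ is at most $2\nu$.
\end{lemma}
\begin{proof}
Call a terminal $s\in N(u)$ \emph{critical} if there is a terminal $t$, its \emph{witness}, such that
\begin{enumerate}
\item[(a)] $(s,t)\in D$, and $t$ does not have the color of $s$; and
\item[(b)] no terminal of $N(u)\setminus\{s\}$ that has the color of $s$ has a demand to $t$.
\end{enumerate}
Fix $s\in N(u)$ and change the color of $s$ alone. Since $H$ has no loops, this turns conditions (i) and (ii) into (a) and (b), and conversely. The change is a bijection on colorings, so
\[
\Pr[s\text{ is exposed at }u]=\Pr[s\text{ is critical}].
\]

It therefore suffices to show that every coloring has at most $2\nu$ critical terminals. Let $s_1,\ldots,s_m$ be the red critical terminals, and let $t_1,\ldots,t_m$ be witnesses for them. By (a) we have $(s_i,t_i)\in D$, and by (b) we have $(s_i,t_j)\notin D$ for $i\neq j$. In particular the witnesses are distinct. They are all blue, so they also differ from $s_1,\ldots,s_m$. The pairs $(s_i,t_i)$ thus form an induced matching, and $m\le\nu$. The same bound holds for the blue critical terminals.
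\end{proof}

\begin{lemma}\label{lem:prob}
Every edge $e$ satisfies $\Pr[e\in C_0]\le 2\nu x_e/r$.
\end{lemma}
\begin{proof}
Let $e=(u,v)$ and condition on the coloring. Each terminal exposed at $u$ contributes one interval of length $x_e$, and $e\in C_0$ exactly when $\theta$ lies in one of these intervals. Each interval contains $\theta$ with probability at most $x_e/r$. Now average over the coloring and apply Lemma~\ref{lem:exposed}.
\end{proof}

\begin{corollary}
$\Ex[w(C)]\le\left(\frac{2\gamma}{1-r}+\frac{2\nu}{r}\right)w\cdot\bx$.
\end{corollary}

Taking $r=\sqrt{\nu}/(\sqrt{\gamma}+\sqrt{\nu})$ makes the factor equal to $2(\sqrt{\gamma}+\sqrt{\nu})^2$. Together with Lemma~\ref{lem:feasible}, this proves Theorem~\ref{thm:rounding}.

\paragraph{Running time:}
Apart from its two uses of Lemma~\ref{lem:bipartite}, Algorithm~\ref{alg:general} needs $k$ shortest path computations, $O(k+|D|)$ time per node to find the exposed terminals, and $O(k)$ time per edge. It is therefore a polynomial-time reduction even when $H$ is part of the input. With $r=1/2$, it turns rounding algorithms of ratio $c$ for the graphs $H_S$ into one of expected ratio $4c+4\nu$ for $H$, and it does not need to know $\nu$.

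\subsection{Hardness of \MC{H}}\label{sec:hardness}

We use the following two results.

\begin{theorem}[Saks, Samorodnitsky and Zosin \cite{SSZ04}]\label{thm:ssz}
If $H$ consists of $m$ demands on $2m$ distinct terminals, then $\alpha_H=m$.
\end{theorem}

\begin{theorem}[Chekuri and Madan \cite{CM17}]\label{thm:cm}
Assume the UGC. If $H$ is a fixed bipartite demand graph and $\eps>0$, then \MC{H} has no polynomial-time $(\alpha_H-\eps)$-approximation.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
Take an induced matching of size $\nu$ and let $S$ be its set of sources. The only demands of $H_S$ among the $2\nu$ terminals of the matching are the matching itself. Any instance for $\nu$ disjoint demands becomes an instance of \MC{H_S} once the remaining terminals are added as isolated nodes. By Theorem~\ref{thm:ssz} we get $\nu\le\gamma$, and Theorem~\ref{thm:rounding} then gives $\alpha_H\le8\gamma$.

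Next choose $S$ with $\alpha_{H_S}=\gamma$, and consider any instance of \MC{H_S}. For each $s\in S$, add a node $s^*$ and a heavy edge $(s^*,s)$. For each $t\in T\setminus S$, add a node $t^*$ and a heavy edge $(t,t^*)$. Use the new nodes as the terminals of an instance of \MC{H}. No edge enters a node $s^*$ and no edge leaves a node $t^*$, so every demand of $H$ outside $H_S$ is satisfied automatically.

A set of original edges is therefore a multicut in one instance if and only if it is a multicut in the other. Moreover, every feasible fractional solution of the old instance is feasible for the new one. Hence $\gamma\le\alpha_H$, and the reduction preserves approximation ratios. By Theorem~\ref{thm:cm}, \MC{H} is hard to approximate within $\gamma-\eps\ge\alpha_H/8-\eps$.
\end{proof}

The factor $8$ is not always needed. Along any family of demand graphs with $\nu_H=o(\gamma_H)$, Theorem~\ref{thm:rounding} gives $\alpha_H\le(2+o(1))\gamma_H$. On the other hand, the directed triangle has $\gamma_H=1$, since each $H_S$ has at most one demand. By Theorem~\ref{thm:triangle}, the constant in $\alpha_H\le8\gamma_H$ cannot be lowered below $7/3$.

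\section{LP relaxation and rounding for \Tri}\label{sec:triangle}

In this section indices are taken modulo $3$. The demands are the pairs $(s_i,s_{i+1})$, and we call the pairs $(s_{i+1},s_i)$ \emph{backward}. Backward pairs are not demands, but every solution must separate most of them.

\begin{lemma}\label{lem:backward}
If $C$ is a multicut for \Tri, then at most one backward pair is connected in $G-C$.
\end{lemma}
\begin{proof}
Any two backward pairs can be written as $(s_{i+1},s_i)$ and $(s_i,s_{i-1})$. If both are connected, then $s_{i+1}$ reaches $s_{i-1}=s_{i+2}$, which violates a demand.
\end{proof}

Let $H^i$ be the demand graph that contains all ordered pairs of distinct terminals except $(s_{i+1},s_i)$. A multicut for $H^i$ is a multicut for the triangle. By Lemma~\ref{lem:backward}, an optimum multicut for the triangle is a multicut for some $H^i$. It therefore suffices to solve and round the three relaxations \Rel{H^i} and to return the cheapest result. The three cases are symmetric, so the algorithmic half of Theorem~\ref{thm:triangle} follows from the next theorem. Let $n=|V|$.

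\begin{theorem}\label{thm:tri-rounding}
Given any feasible solution $\bx$ to \Rel{H^1}, a randomized algorithm finds a multicut for $H^1$ of expected weight at most $\rho\,w\cdot\bx$ in $O(|E|+n\log n)$ time. The same bound on the weight can be achieved deterministically in polynomial time.
\end{theorem}

For each node $v$ we define three numbers in $[0,1]$:
\begin{align*}
p(v)&=\min\{1,\,d(s_3,v)\},\\
q(v)&=1-\min\{1,\,d(s_1,v),\,d(s_2,v)\},\\
z(v)&=\min\{1,\,d(s_1,v)\}.
\end{align*}
For every edge $e=(u,v)$, the triangle inequality gives
\begin{equation}\label{eq:lip}
p(v)-p(u)\le x_e,\qquad q(u)-q(v)\le x_e,\qquad z(v)-z(u)\le x_e.
\end{equation}
The shared threshold is converted into radii by the following function on $[0,1]$:
\[
F(t)=\begin{cases}
\frac{\rho}{2}\,t & \text{if } t\le 1/\rho,\\[3pt]
\frac12+\frac{\rho}{2}\left(1-e^{-(t-1/\rho)}\right) & \text{if } t\ge1/\rho.
\end{cases}
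\]
This function is increasing, concave and continuously differentiable, with $F(0)=0$ and $F(1/\rho)=1/2$. Since $1-1/\rho=\omega=e^{-\omega}$, we also have $F(1)=\frac12+\frac\rho2(1-\omega)=1$. Write $y^+=\max\{y,0\}$. Differentiating each piece shows that
\begin{equation}\label{eq:ode}
F'(t)+\left(F(t)-\tfrac12\right)^+=\frac{\rho}{2}\qquad\text{for all }t\in[0,1].
\end{equation}

\begin{algorithm}[htb]
\caption{Rounding for \MC{H^1}}\label{alg:triangle}
\begin{algorithmic}[1]
\STATE Input: a feasible solution $\bx$ to \Rel{H^1}
\STATE Choose $\theta$ and $\tau$ uniformly and independently from $(0,1)$
\STATE $X=\{v: F(p(v))<\theta\}$, \quad $Y=\{v: F(q(v))>1-\theta\}$, \quad $W=\{v: z(v)<\tau\}$
\STATE $Z=(W\cup X)\cap Y$
\STATE Output $C=\delta^+(X)\cup\delta^+(Y)\cup\delta^+(Z)$
\end{algorithmic}
\end{algorithm}

The sets $X$, $Y$ and $W$ are balls around $s_3$, $\{s_1,s_2\}$ and $s_1$, respectively. The radii of $X$ and $Y$ both grow with $\theta$.

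\begin{lemma}
For all $\theta,\tau\in(0,1)$, the output $C$ is a multicut for $H^1$.
\end{lemma}
\begin{proof}
Feasibility of $\bx$ gives $p(s_1)=p(s_2)=1$, $q(s_3)=0$ and $z(s_2)=1$. By definition, $p(s_3)=0$, $q(s_1)=q(s_2)=1$ and $z(s_1)=0$.

Thus $X$ contains $s_3$ but neither $s_1$ nor $s_2$, so $\delta^+(X)$ separates $(s_3,s_1)$ and $(s_3,s_2)$. The set $Y$ contains $s_1$ and $s_2$ but not $s_3$, so $\delta^+(Y)$ separates $(s_1,s_3)$ and $(s_2,s_3)$. Finally, $s_1\in W\cap Y\subseteq Z$ and $s_2\notin W\cup X$, so $\delta^+(Z)$ separates $(s_1,s_2)$.
\end{proof}

\begin{lemma}
Every edge $e$ satisfies $\Pr[e\in C]\le\rho\,x_e$.
\end{lemma}
\begin{proof}
Let $e=(u,v)$, and put $a=F(p(u))$ and $b=F(q(v))$. The edge leaves $X$ exactly when $F(p(u))<\theta\le F(p(v))$. It leaves $Y$ exactly when $F(q(v))\le1-\theta<F(q(u))$. By \eqref{eq:lip} and the concavity of $F$,
\[
\Pr[e\in\delta^+(X)]\le F'(p(u))\,x_e,\qquad \Pr[e\in\delta^+(Y)]\le F'(q(v))\,x_e.
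\]

Now suppose that $e$ leaves $Z$ but leaves neither $X$ nor $Y$. Since $u\in Z\subseteq Y$, we have $v\in Y$. As $v\notin Z$, it follows that $v\notin W\cup X$. Then $u\notin X$, because $e$ does not leave $X$, and so $u\in W$.

The conditions $u\in W$ and $v\notin W$ say that $z(u)<\tau\le z(v)$, which has probability at most $x_e$. The conditions $v\in Y$ and $u\notin X$ say that $1-b<\theta\le a$, which has probability $(a+b-1)^+$. These two events are independent, and $(a+b-1)^+\le(a-\frac12)^++(b-\frac12)^+$. Adding the three contributions gives
\[
\Pr[e\in C]\le\Big(F'(p(u))+(a-\tfrac12)^++F'(q(v))+(b-\tfrac12)^+\Big)x_e=\rho\,x_e,
\]
where the last step uses \eqref{eq:ode} twice.
\end{proof}

\begin{corollary}
$\Ex[w(C)]\le\rho\,w\cdot\bx$.
\end{corollary}

\paragraph{Running time and derandomization:}
Three runs of Dijkstra's algorithm compute $p$, $q$ and $z$, and the rest of Algorithm~\ref{alg:triangle} takes linear time. Each of $X$, $Y$ and $W$ is a prefix of the nodes sorted by one of these three numbers. We can try all $n^3$ triples of prefixes, form $C$ from each, and keep the cheapest $C$ that is a multicut. This procedure is deterministic and never evaluates $F$. Its output costs no more than the expectation above, which completes the proof of Theorem~\ref{thm:tri-rounding}.

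\subsection{The flow-cut gap of \Tri}\label{sec:gap}

An integral solution must separate two of the three backward pairs, by Lemma~\ref{lem:backward}. A fractional solution can instead place all three at distance $1/2$. We exploit this with a gadget in which cutting the backward direction saves almost nothing on the forward direction.

\begin{theorem}\label{thm:gap}
For every integer $h\ge1$ there is an instance of \Tri{} that has a fractional solution of cost $3h$ and in which every multicut has weight at least $7h-2$.
\end{theorem}

\paragraph{Integrality gap construction:}
A \emph{gadget from $s$ to $t$} is built on a grid with $h$ rows and $2h$ columns. Two distinct cells are \emph{adjacent} if their row indices differ by at most $1$ and their column indices differ by at most $1$. Each cell $c$ is represented by an edge $(c^-,c^+)$ of weight $1$. We add the following heavy edges, each of weight $7h$:
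\begin{itemize}
\item $(c_1^+,c_2^-)$ for every ordered pair of adjacent cells $c_1,c_2$;
\item $(s,c^-)$ for each $c$ in the first column, and $(c^+,t)$ for each $c$ in the last column;
\item $(t,c^-)$ for each $c$ in the first row, and $(c^+,s)$ for each $c$ in the last row.
\end{itemize}
The instance consists of a gadget from $s_i$ to $s_{i+1}$ for each $i=1,2,3$. The three gadgets share only terminals. The appendix analyzes this instance. Letting $h\to\infty$ shows that the flow-cut gap is at least $7/3$, which completes the proof of Theorem~\ref{thm:triangle}. The gap of the instance exceeds $\rho$ already for $h=30$.

\begin{remark}
Under the UGC, no counterexample has fewer demands than the triangle. If $H$ has one demand, or two demands with a common source or a common sink, then $\alpha_H=1$. Any other $H$ with two demands has $\alpha_H\le2$. It also encodes the problem of separating two nodes $u$ and $v$ in both directions: attach the ends of one demand to $u$ and $v$, and the ends of the other to $v$ and $u$. That problem is hard to approximate within $2-\eps$ \cite{CM17,Lee17}.
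\end{remark}

We have not determined the best constant in Theorem~\ref{thm:constant}, nor the exact values for the triangle.

\begin{question}
What is the largest factor by which a polynomial-time algorithm can beat $\alpha_H$, over all fixed $H$? It is at least $7/(3\rho)>1.009$ and, under the UGC, at most $8$.
\end{question}

\begin{question}
Is the flow-cut gap of \Tri{} exactly $7/3$? What is the best approximation ratio for this problem?
\end{question}

\appendix
\section{Proof of Theorem~\ref{thm:gap}}

We first analyze a single gadget from $s$ to $t$. Deleting a cell means deleting its edge of weight $1$.

\begin{lemma}\label{lem:gadget}
Let $K$ be a set of cells whose deletion leaves no path from $s$ to $t$ in the gadget. Then $|K|\ge h$. If the deletion also leaves no path from $t$ to $s$, then $|K|\ge3h-1$.
\end{lemma}
\begin{proof}
Each row gives a path from $s$ to $t$. Hence $K$ meets every row, and $|K|\ge h$.

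Form a bipartite graph $\Gamma$ whose nodes are the $h$ rows and the $2h$ columns, with one edge for each cell of $K$. We claim that any two consecutive rows have a common neighbor in $\Gamma$. Otherwise, every column has a surviving cell in one of these two rows. Choose one such cell in each column. The cells chosen in consecutive columns are adjacent, so they give a path from $s$ to $t$, a contradiction. Thus all rows lie in one component of $\Gamma$.

Each column gives a path from $t$ to $s$. If no such path survives, then $K$ meets every column, and so every column is joined to a row in $\Gamma$. In that case $\Gamma$ is a connected graph on $3h$ nodes, and it has at least $3h-1$ edges.
\end{proof}

\noindent\textbf{Minimum multicut:}
A multicut that contains a heavy edge has weight at least $7h$. Any other multicut deletes only cells, and it separates $s_i$ from $s_{i+1}$ in each of the three gadgets. By Lemma~\ref{lem:backward}, it also separates the backward pair in at least two gadgets. By Lemma~\ref{lem:gadget}, its weight is at least $2(3h-1)+h=7h-2$.

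\medskip
\noindent\textbf{Fractional solution:}
Give length $1/(2h)$ to every cell and length $0$ to the heavy edges. There are $6h^2$ cells, so the cost is $3h$.

Consider simple paths inside a gadget from $s$ to $t$. A path from $s$ to $t$ visits a cell in each of the $2h$ columns, so it has length at least $1$. A path from $t$ to $s$ visits a cell in each of the $h$ rows, so it has length at least $1/2$.

Now take a simple path from $s_i$ to $s_{i+1}$ in the whole instance. If it avoids $s_{i-1}$, then it lies in the gadget from $s_i$ to $s_{i+1}$ and has length at least $1$. Otherwise it goes from $s_i$ to $s_{i-1}$ and then from $s_{i-1}=s_{i+2}$ to $s_{i+1}$. Each of these two parts crosses a gadget backward, so the total length is again at least $1$. The solution is therefore feasible. \qed

\end{document}
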